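\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remarks}[lemma]{REMARKS}
\newenvironment{knownresult}[1][THEOREM]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1.}] \itshape}{\end{trivlist}}

\newcommand{\real}{\mathbb R}
\newcommand{\nat}{\mathbb N}
\newcommand{\reald}{{\mathbb R^d}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Y}{\mathcal Y}

\title{Unavoidable champagne subregions\\ with prescribed bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Removing a locally finite family of disjoint closed balls, the bubbles, from a Greenian
domain $U$ in $\reald$, $d\ge2$, leaves a champagne subregion. The bubbles are unavoidable
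if Brownian motion almost surely meets one of them before it leaves $U$.

Hansen and Netuka constructed unavoidable bubbles for which the sum of the capacities,
weighted by an arbitrary function of the radius tending to zero, is as small as one wishes.

We show that the radii can be prescribed one by one: the bubbles of any champagne subregion
can be moved into an unavoidable position if and only if the sum of their capacities diverges.
For bounded $C^{1,1}$ domains we also solve the problem in which every bubble has to keep its
distance from the boundary. An unavoidable position then exists, and is generic, if and only if
the expected number of bubbles met by Brownian motion is infinite. No separation or regularity
of the bubbles is assumed.
\end{abstract}

\section{Introduction and main theorems}

We fix a non-empty connected open set $U$ in $\reald$, $d\ge 2$, and write $\delta(x)$ for the
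distance from $x$ to $\reald\setminus U$. If $d=2$, we suppose that $\real^2\setminus U$ is
nonpolar, since otherwise Brownian motion hits every disc in $U$. By $B(x,r)$ we mean the open
ball with center $x$ and radius $r$.

A \emph{configuration} is a sequence of pairwise disjoint closed balls $B_n=\ov B(x_n,r_n)$, the
\emph{bubbles}, such that $x_n\in U$, $0<r_n<1$, $r_n\to0$, every compact set in $U$ contains only
finitely many centers, and
\[
 \theta:=\sup\nolimits_n r_n/\delta(x_n)<1 .
\]
If $A$ is the union of the bubbles, then $U\setminus A$ is a \emph{champagne subregion} in the
sense of \cite{HN1}. The configuration, or the set $A$, is \emph{unavoidable} if Brownian motion,
started anywhere in $U$, almost surely hits $A$ before leaving $U$. As in \cite{HN1}, let
\[
 N(t):=\begin{cases}\log\frac1t,& d=2,\\ t^{2-d},& d\ge3,\end{cases}
 \qquad\qquad \vp(t):=\frac1{N(t)}\quad(0<t<1),
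\]
so that $\vp(r)$ plays the role of the capacity of a ball of radius $r$. We note that
\begin{equation}\label{elem}
 t^{d-1}<\vp(t),\qquad 0<t<1 .
\end{equation}

How small can unavoidable bubbles be? For the unit disc, Akeroyd \cite{Ak} showed that
$\sum r_n$ can be arbitrarily small; see also Ortega-Cerd\`a and Seip \cite{OS}. For the unit
ball, Gardiner and Ghergu \cite{GG} ($d\ge3$) and Pres \cite{Pr} ($d=2$) obtained the same for
$\sum\vp(r_n)^{1+\ve}$. Hansen and Netuka \cite{HN1} passed to arbitrary $U$ and replaced the
factor $\vp(r_n)^\ve$ by the reciprocal of any iterated logarithm of $1/\vp(r_n)$. They later
reached the following result (\cite[Theorem 1.1]{HN2}, in the form given in \cite{HN3}, where it is
also extended to balayage spaces). To our knowledge it is the strongest one available.

\begin{knownresult}[THEOREM A]
Let $h\colon(0,1)\to(0,\infty)$ satisfy $\liminf_{t\to0}h(t)=0$, and let $\ve>0$. Then some
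unavoidable configuration in $U$ satisfies $\sum\vp(r_n)h(r_n)<\ve$.
\end{knownresult}

The series $\sum\vp(r_n)$ diverges for every unavoidable configuration \cite{GG,Pr,HN3}, so the
condition on $h$ cannot be weakened. However, Theorem A does not say \emph{which} sequences of
radii occur. Its radii are supplied by the construction, and its conclusion does not even force
$n\vp(r_n)$ to be bounded when the radii are listed in decreasing order. Our first theorem
shows that divergence of the total capacity is the only restriction, apart from the
requirement that the bubbles fit into $U$ at all.

\begin{theorem}\label{main1}
For every configuration $(\ov B(x_n,r_n))$ in $U$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] There are points $y_n$ such that $(\ov B(y_n,r_n))$ is an unavoidable
configuration in $U$.
\item[\rm(ii)] $\sum_n\vp(r_n)=\infty$.
\end{itemize}
\end{theorem}

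\begin{corollary}\label{cor}
There is $\ve_U>0$ such that every sequence $(r_n)$ in $(0,1)$ with
\[
 \sum\nolimits_n r_n^d\le\ve_U\qquad\mbox{and}\qquad\sum\nolimits_n\vp(r_n)=\infty
\]
is the sequence of radii of an unavoidable configuration in $U$. If $U=\reald$, $d\ge3$, the first
condition may be replaced by $r_n\to0$.
\end{corollary}

Thus, if $U$ has finite volume, a sequence in $(0,1)$ has a tail consisting of the radii of an
unavoidable configuration if and only if $\sum r_n^d<\infty=\sum\vp(r_n)$. In every $U$ we may
take, for $n\ge n_0$,
\[
 r_n=n^{-n}\quad(d=2),\qquad\qquad r_n=(n\log n)^{-1/(d-2)}\quad(d\ge3).
\]
Theorem A is a special case of the corollary. Indeed, choose $t_k$ with $\vp(t_k)\le1$ and
$t_k+h(t_k)<2^{-k}$, and use the radius $t_k$ exactly $\lceil1/\vp(t_k)\rceil$ times, $k\ge k_0$. Then
$\sum\vp(r_n)=\infty$ and, by (\ref{elem}), both $\sum r_n^d$ and $\sum\vp(r_n)h(r_n)$ are at most
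$2^{2-k_0}$.

A bubble close to $\partial U$ is harder to hit than its capacity suggests. So one may ask
for more, and prescribe the distances
\[
 \delta_n:=\delta(x_n)
\]
as well. Here the following is known (\cite{GG} for $d\ge3$, \cite{Pr} for $d=2$; see
\cite{OS,OD} for regularly spaced bubbles).

\begin{knownresult}[THEOREM B]
If $U$ is the unit ball and the configuration is unavoidable, then
$\sum_n\delta_n^d\,|\xi-x_n|^{-d}\vp(r_n/\delta_n)=\infty$ for almost every $\xi\in\partial U$.
The converse holds under a separation condition on the centers.
\end{knownresult}

Integration over $\xi$ leads to a necessary condition which involves only $r_n$ and $\delta_n$,
namely (iii) below. We prove that it is also sufficient, without any separation. Given a
configuration in a bounded set $U$, let $\Y$ be the set of all sequences $y=(y_n)$ in $U$ with
\[
 \delta(y_n)=\delta_n\quad\mbox{for all }n,\qquad\qquad |y_i-y_j|>r_i+r_j\quad\mbox{for all }i\ne j .
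\]
Every $y\in\Y$ defines a configuration $(\ov B(y_n,r_n))$, which we call a \emph{level
rearrangement}. In the unit ball this amounts to rotating each bubble separately about the origin. With
the product topology, $\Y$ is a non-empty $G_\delta$-subset of the compact metrizable space
$\prod_n\{x\in U\colon\delta(x)=\delta_n\}$, and hence a Baire space.

\begin{theorem}\label{main2}
Let $U$ be a bounded $C^{1,1}$ domain in $\reald$, $d\ge2$. For every configuration in $U$ the
following are equivalent.
\begin{itemize}
\item[\rm(i)] Some level rearrangement is unavoidable.
\item[\rm(ii)] The unavoidable level rearrangements contain a dense $G_\delta$-subset of $\Y$.
\item[\rm(iii)] $\sum_n\delta_n^{d-1}\vp(r_n/\delta_n)=\infty$.
\item[\rm(iv)] For some (equivalently, every) starting point, the expected number of bubbles which
Brownian motion meets before leaving $U$ is infinite.
\end{itemize}
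\end{theorem}

The series in (iii) is $\sum\delta_nr_n^{d-2}$ for $d\ge3$ and $\sum\delta_n/\log(\delta_n/r_n)$ for
$d=2$. Unlike Theorem \ref{main1}, this result does not extend to arbitrary $U$ (Remarks \ref{rem}).

What is new in both theorems is the sufficiency of the series conditions. Section 2 recalls a criterion
from \cite{HN3}. Sections 3 and 4 prove Theorem \ref{main1} and its corollary. We take over from
\cite{HN1,HN2} the idea of filling small balls along the boundaries of an exhaustion, and the use of
potentials of point masses together with the minimum principle. The device of surrounding a ball by a cell whose
volume equals its capacity goes back to Aikawa and Borichev \cite{AB} and was used in \cite{GG,Pr}.
Sections 5 to 7 prove Theorem \ref{main2}. The main difficulty there is that the bubbles we wish to
move may find no free place at their level, since tiny bubbles of negligible capacity may be in
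the way everywhere. We show that, near any boundary point, either the bubbles are already hit with
a probability bounded from below, or they can be pushed aside along their levels.

\section{A criterion for unavoidable sets}

Let $E$ be the union of a locally finite family of closed balls in $U$. The reduced function
$R_1^E$ is the smallest nonnegative superharmonic function on $U$ which is at least $1$ on $E$.
It is continuous on $U$ and harmonic on $U\setminus E$, and $R_1^E(z)$ is the probability that Brownian
motion started at $z$ hits $E$ before leaving $U$. So $E$ is unavoidable if and only if $R_1^E=1$.
We refer to \cite{AG} for classical potential theory. Green functions are normalized to have the
singularity $N(|x-y|)$.

The next lemma is taken from \cite[Section 2]{HN3}. We include its short proof.

\begin{lemma}\label{crit}
Let $A$ be the union of a locally finite family of closed balls $B_n$ in $U$.
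\begin{itemize}
\item[\rm(a)] If $\inf_UR_1^A>0$, then $A$ is unavoidable.
\item[\rm(b)] If $A$ is unavoidable, then $\sum_nR_1^{B_n}(z)=\infty$ for every $z\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $u:=R_1^A\ge\gamma$, where $0<\gamma<1$. The function $(u-\gamma)/(1-\gamma)$ is nonnegative,
superharmonic and equal to $1$ on $A$. So it majorizes $u$, which means that $u\ge1$.

(b) Let $A_m:=\bigcup_{n>m}B_n$. The subharmonic function $1-R_1^{A_m}$ is majorized by the potential
$\sum_{n\le m}R_1^{B_n}$, and is therefore $\le0$. Hence $\sum_{n>m}R_1^{B_n}\ge R_1^{A_m}\ge 1$ for
every $m$.
\end{proof}

For completeness we derive the known half of Theorem \ref{main1}.

\begin{proposition}\label{nec}
Every unavoidable configuration satisfies $\sum\vp(r_n)=\infty$.
\end{proposition}

\begin{proof}
Fix $z\in U$. For large $n$, the distance $|z-x_n|$ is bounded away from zero. By Lemma
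\ref{crit}(b), it suffices to show that $R_1^{B_n}(z)=O(\vp(r_n))$. For $d\ge3$ this follows from
$R_1^{B_n}(z)\le\vp(r_n)N(|z-x_n|)$.

Let $d=2$. We choose disjoint nonpolar compact sets $F_1,F_2$ in $\real^2\setminus U$ and denote their
distance by $2\eta$. Let $G_i$ be the Green function of the component $W_i$ of $\real^2\setminus F_i$
containing $U$. For every $n$ there is $i$ with $B(x_n,\eta)\subset W_i$. If $r_n<\eta$, then
$G_i(\cdot,x_n)\ge\log(\eta/r_n)$ on $B_n$, and hence
$R_1^{B_n}(z)\le G_i(z,x_n)/\log(\eta/r_n)$. It remains to recall that $G_i(z,\cdot)$ is bounded outside
every neighborhood of $z$.
\end{proof}

\section{Choice of bubbles in a small ball}

\begin{lemma}\label{pack}
If $a_1,\dots,a_k>0$ and $\sum a_j^d\le(\rho/4)^d$, then every ball $B(y,\rho)$ contains pairwise
disjoint closed balls with radii $a_1,\dots,a_k$.
\end{lemma}

\begin{proof}
We may assume that $a_1\ge\dots\ge a_k$. Since $\sum_{i<j}(2a_i)^d<(\rho/2)^d$, a comparison of volumes
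allows us to choose successively $y_j\in B(y,\rho/2)\setminus\bigcup_{i<j}\ov B(y_i,2a_i)$. The balls
$\ov B(y_j,a_j)$ are as required.
\end{proof}

\begin{proposition}\label{packet}
There is $\kappa=\kappa(d)>0$ with the following property. Suppose that $r_n\to0$,
$\sum\vp(r_n)=\infty$, $B(y,3\rho)\subset U$ and $m\in\nat$. Then there are a finite set $J$ of integers
greater than $m$ and pairwise disjoint balls $\ov B(y_j,r_j)$, $j\in J$, in $B(y,\rho)$ whose union $E$
satisfies
\[
 R_1^E\ge\kappa\quad\mbox{on }B(y,2\rho).
\]
\end{proposition}

\begin{proof}
Since $\vp(r/\rho)/\vp(r)\to\rho^{2-d}$ as $r\to0$, the hypothesis on the radii is preserved under scaling,
once finitely many terms are dropped. So let $y=0$ and $\rho=1$. The terms of the divergent series
$\sum\vp(r_n)$ tend to zero. Hence there is a finite set $J$ of integers greater than $m$ with
\[
 \tfrac12\,4^{-d}\le\sum\nolimits_{j\in J}\vp(r_j)\le4^{-d}.
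\]
Let $a_j:=\vp(r_j)^{1/d}$, so that $a_j>r_j$ by (\ref{elem}). Lemma \ref{pack} yields pairwise disjoint balls
$D_j:=\ov B(y_j,a_j)$ in $B(0,1)$. Let $E$ be the union of the balls $\ov B(y_j,r_j)$, let $G$ be the Green
function of $B(0,3)$, and
\[
 v:=\sum\nolimits_{j\in J}\vp(r_j)\,G(\cdot,y_j).
\]
For $w\in B(0,1)$ we have $B(0,3)\subset B(w,4)$, and therefore $G(x,w)\le N(|x-w|)+\log4$.

Let $x\in\partial B(y_i,r_i)$, $i\in J$. The term with $j=i$ is at most $1+\vp(r_i)\log4\le2$. If $j\ne i$,
then $G(x,\cdot)$ is harmonic near $D_j$. Denoting the volume of the unit ball by $\omega_d$, we obtain from
the mean value property that
\[
 \sum_{j\ne i}\vp(r_j)G(x,y_j)=\frac1{\omega_d}\sum_{j\ne i}\int_{D_j}G(x,w)\,dw
 \le\frac1{\omega_d}\int_{B(0,1)}G(x,w)\,dw .
\]
Thus $v\le C$ on $\partial E$, where $C=C(d)$. Since $v$ is harmonic on $B(0,3)\setminus E$ and vanishes at
$\partial B(0,3)$, the minimum principle gives $R_1^E\ge v/C$ on $B(0,3)\setminus E$. Finally,
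$G\ge c(d)>0$ on $B(0,2)\times B(0,1)$, so that $v\ge\frac124^{-d}c(d)$ on $B(0,2)$.
\end{proof}

\section{Main result for arbitrary connected open sets}

\begin{proof}[Proof of Theorem \ref{main1}]
In view of Proposition \ref{nec}, we have to show that (ii) implies (i). Let $A$ be the union of the given
bubbles.

Every compact set $K$ in $U$ lies in a bounded open set $V$ with $\ov V\subset U$ and
$\partial V\cap A=\emptyset$. Indeed, let $L$ be the union of $K$ and the finitely many bubbles meeting $K$. The
compact set $L$ is disjoint from the closed set formed by $\reald\setminus U$ and the remaining bubbles, and we
may take for $V$ a sufficiently small neighborhood of $L$.

Hence there are non-empty bounded open sets $V_k\uparrow U$ with $\ov V_k\subset V_{k+1}$ and
$\partial V_k\cap A=\emptyset$. Let $V_0:=\emptyset$, and choose $\rho_k\in(0,1)$ such that
\begin{equation}\label{rho}
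 B(y,3\rho_k)\subset V_{k+1}\setminus(\ov V_{k-1}\cup A)\qquad\mbox{for every }y\in\partial V_k .
\end{equation}
Let $Y_k$ be a maximal subset of $\partial V_k$ whose points have mutual distances at least $2\rho_k$. Then $Y_k$
is finite, and the balls $B(y,2\rho_k)$, $y\in Y_k$, cover $\partial V_k$. If $y\in Y_k$, $y'\in Y_{k'}$ and $k<k'$,
then $|y-y'|\ge3\max\{\rho_k,\rho_{k'}\}$, by (\ref{rho}). So the balls
\begin{equation}\label{cells}
 B(y,\rho_k),\qquad y\in Y_k,\ k\in\nat,
\end{equation}
are pairwise disjoint. They do not meet $A$, and they form a locally finite family in $U$.

We apply Proposition \ref{packet} to these balls one after the other, each time taking $m$ larger than all indices
used before. The bubbles selected in this way are moved to their new places, and all others stay where they are.
A bubble moved into $B(y,\rho_k)$ has radius less than $\rho_k$, and its center has distance at least $2\rho_k$ from
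$\reald\setminus U$. So we obtain a configuration. Its union $A'$ satisfies $R_1^{A'}\ge\kappa$ on $\partial V_k$, and
hence on $V_k$, for every $k$. By Lemma \ref{crit}(a), $A'$ is unavoidable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main1}, it suffices to find any configuration with the given radii. Let $B(w_k,s_k)$, $k\in\nat$, be an
enumeration of the balls (\ref{cells}), constructed for $A=\emptyset$, and let $\ve_U:=(s_1/4)^d$. We choose
$1=n_1<n_2<\dots$ with $\sum_{n\ge n_k}r_n^d\le(s_k/4)^d$ and use Lemma \ref{pack} to put the balls with indices
$n_k\le n<n_{k+1}$ into $B(w_k,s_k)$. If $U=\reald$, we may simply take $x_n:=(2n,0,\dots,0)$.
\end{proof}

\section{Smooth domains: bubbles over disjoint caps}

From now on $U$ is a bounded $C^{1,1}$ domain and $\theta\in(0,1)$ is fixed. The letters $c,C$ denote positive
constants which depend only on $U$ and $\theta$ and may change from line to line. We write $f\approx g$ if
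$cg\le f\le Cg$.

Let $\nu(\xi)$ be the inner unit normal at $\xi\in\partial U$, and put $[\xi,t]:=\xi+t\nu(\xi)$. We say that a ball
with center $[\xi,t]$ lies \emph{over}~$\xi$. There is $R>0$ such that, for $0<t<R$, the map $\xi\mapsto[\xi,t]$ is a
bijection from $\partial U$ onto $\{x\in U\colon\delta(x)=t\}$, and such that, for all $\xi,\eta\in\partial U$,
\[
 |\langle\xi-\eta,\nu(\xi)\rangle|\le\frac{|\xi-\eta|^2}{2R},\qquad\qquad
 |\nu(\xi)-\nu(\eta)|\le\frac{|\xi-\eta|}R .
\]
We set $t_0:=R/4$. The identity
\[
 \bigl|[\xi,t]-[\eta,s]\bigr|^2-(t-s)^2=|\xi-\eta|^2+2\langle\xi-\eta,t\nu(\xi)-s\nu(\eta)\rangle
 +ts|\nu(\xi)-\nu(\eta)|^2
\]
shows that, for $s,t\in(0,t_0]$,
\begin{equation}\label{metric}
 \tfrac14|\xi-\eta|^2\le\bigl|[\xi,t]-[\eta,s]\bigr|^2-(t-s)^2\le4|\xi-\eta|^2 .
\end{equation}
In particular, for such $s,t$,
\begin{equation}\label{disj}
 \ov B([\xi,t],r)\cap\ov B([\eta,s],r')=\emptyset\qquad\mbox{if }|\xi-\eta|>2(r+r').
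\end{equation}
Let $\sigma$ be the surface measure on $\partial U$. The \emph{caps} $\Delta(\xi,a):=\partial U\cap B(\xi,a)$,
$\xi\in\partial U$, satisfy
\begin{equation}\label{area}
 \sigma(\Delta(\xi,a))\le Ca^{d-1}\quad(a>0),\qquad\sigma(\Delta(\xi,a))\ge ca^{d-1}\quad(0<a\le t_0).
\end{equation}

We shall use the well-known estimate for the Green function $G$ of $U$ (see \cite{Zh} for $d\ge3$ and
\cite{CZ,Sw} for $d=2$): with $\Psi:=\delta(x)\delta(y)/|x-y|^2$,
\[
 G(x,y)\approx\log(1+\Psi)\quad(d=2),\qquad G(x,y)\approx\min\{1,\Psi\}\,|x-y|^{2-d}\quad(d\ge3).
\]
Since $|\delta(x)-\delta(y)|\le|x-y|$, it implies that
\begin{align}
 G(x,y)&\approx\delta(x)\delta(y)|x-y|^{-d}&&\mbox{if }|x-y|\ge\delta(x)/2,\label{far}\\
 G(x,y)&\approx\delta(y)^{2-d}N\bigl(|x-y|/\delta(y)\bigr)&&\mbox{if }|x-y|\le\theta\delta(y).\label{near}
\end{align}
If $|x-y|<\delta(x)/2$, then $\delta(y)\approx\delta(x)$ and $G(x,y)\le C\delta(x)^{1/2}|x-y|^{3/2-d}$, in every
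dimension. Together with (\ref{far}) this gives, for all $x\ne y$,
\begin{equation}\label{kernel}
 \frac{G(x,y)}{\delta(y)}\le C\,k\bigl(\delta(x),|x-y|\bigr),\qquad
 k(t,s):=\begin{cases}t^{-1/2}s^{3/2-d},& s\le t,\\ t\,s^{-d},& s\ge t.\end{cases}
\end{equation}
The function $k(t,\cdot)$ is decreasing, and
$\sum_{m\in\mathbb Z}(2^mt)^{d-1}k(t,2^mt)=\sum_{m\le0}2^{m/2}+\sum_{m>0}2^{-m}$. So (\ref{area}) and a
decomposition into dyadic annuli yield
\begin{equation}\label{int}
 \int_{\partial U}k\bigl(t,|\eta-\xi|/5\bigr)\,d\sigma(\eta)\le C\qquad(t>0,\ \xi\in\partial U).
\end{equation}

The following lemma says that a bubble of radius $r$ at distance $t$ from $\partial U$ can do the work of a cap of
area $t^{d-1}\vp(r/t)$. For equal bubbles on one sphere, compare \cite[Proposition 3.1]{HN2}.

\begin{lemma}\label{caps}
Let $z=[\zeta,\ell]$, $0<\ell\le t_0$. Let $E$ be the union of finitely many balls $\ov B(y_j,r_j)$, where
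$y_j=[\eta_j,t_j]$, $\eta_j\in\Delta(\zeta,\ell)$, $t_j\le\ell/4$ and $r_j\le\theta t_j$. Suppose that the numbers
$a_j\in[r_j,\ell]$ satisfy
\[
 a_j^{d-1}\le t_j^{d-1}\vp(r_j/t_j)\qquad\mbox{and}\qquad|\eta_i-\eta_j|\ge4(a_i+a_j)\quad(i\ne j).
\]
Then $R_1^E(z)\ge c\,\ell^{1-d}\sum_ja_j^{d-1}$.
\end{lemma}

\begin{proof}
Let $v:=\sum_ja_j^{d-1}t_j^{-1}G(\cdot,y_j)$ and $x\in\partial B(y_i,r_i)$. By (\ref{near}), the term with $j=i$ is at
most $C$ at $x$. Let $j\ne i$. By (\ref{metric}),
\[
 |x-y_j|\ge\tfrac12|\eta_i-\eta_j|-a_i\ge\tfrac14|\eta_i-\eta_j| .
\]
Hence every $\eta\in\Delta(\eta_j,a_j)$ satisfies $|\eta-\eta_i|\le\frac54|\eta_i-\eta_j|\le5|x-y_j|$. By (\ref{kernel})
and (\ref{area}),
\[
 a_j^{d-1}t_j^{-1}G(x,y_j)\le C\int_{\Delta(\eta_j,a_j)}k\bigl(\delta(x),|\eta-\eta_i|/5\bigr)\,d\sigma(\eta).
\]
The caps $\Delta(\eta_j,a_j)$ are pairwise disjoint. So (\ref{int}) shows that $v\le C$ on $\partial E$. As $v$ is harmonic
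on $U\setminus E$ and vanishes at $\partial U$, we conclude that $R_1^E\ge v/C$ on $U\setminus E$.

Finally, $3\ell/4\le|z-y_j|\le3\ell$, by (\ref{metric}). Thus $z\notin E$ and, by (\ref{far}),
$G(z,y_j)\ge c\,t_j\ell^{1-d}$ for every $j$.
\end{proof}

\section{Making room}

We next show that a family of bubbles with a small shadow on $\partial U$ leaves room for each of its members, wherever
the larger members have been put. Note that a small shadow does not imply that $\sum r_n^{d-1}$ is small, or even finite.

\begin{lemma}\label{room}
There is $C_1=C_1(U)>0$ with the following property. Let $I\subset\nat$, and let $\ov B([\xi_i,t_i],r_i)$, $i\in I$, be
pairwise disjoint balls such that $r_i<t_i\le t_0/2$ and $r_i$ is non-increasing in $i$. Put
\[
 T:=\bigcup\nolimits_{i\in I}\Delta(\xi_i,r_i).
\]
Let $n\in I$, and let arbitrary points $\eta_i\in\partial U$ be given for $i\in I$, $i<n$. Then the set $Z$ of all
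$\eta\in\partial U$ such that $\ov B([\eta,t_n],r_n)$ meets one of the balls $\ov B([\eta_i,t_i],r_i)$, $i\in I$, $i<n$,
satisfies $\sigma(Z)\le C_1\sigma(T)$.
\end{lemma}

\begin{proof}
For $s\in\real$ let $w_i(s):=\bigl(\max\{r_i^2-(s-t_i)^2,0\}\bigr)^{1/2}$. If $w_i(s)>0$, then $0<s<t_0$ and, by
(\ref{metric}), $[\eta,s]\in B([\xi_i,t_i],r_i)$ for all $\eta\in\Delta(\xi_i,w_i(s)/2)$. For fixed $s$, these caps are
therefore pairwise disjoint subsets of $T$. By (\ref{area}),
\begin{equation}\label{slice}
 \sum\nolimits_{i\in I}w_i(s)^{d-1}\le C\sigma(T)\qquad\mbox{for every }s\in\real .
\end{equation}

Let $r:=r_n$, and let $I'$ be the set of all $i\in I$ with $i<n$ and $u_i:=|t_i-t_n|\le r_i+r$. For $i\in I'$ put
$b_i:=\bigl((r_i+r)^2-u_i^2\bigr)^{1/2}$. By (\ref{metric}), every $\eta\in Z$ satisfies $|\eta-\eta_i|\le2b_i$ for some
$i\in I'$. Hence
\begin{equation}\label{Z}
 \sigma(Z)\le C\sum\nolimits_{i\in I'}b_i^{d-1}.
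\end{equation}
We claim that, for every $i\in I'$, there is an interval of length $r$ in $[t_n-3r,t_n+3r]$ on which $b_i\le4w_i$.
Recall that $r\le r_i$.

If $u_i\ge2r$, we take the points $s$ between $t_n$ and $t_i$ with $r\le|s-t_n|\le2r$. They satisfy
$r_i-|s-t_i|\ge r_i+r-u_i$. If $u_i<2r$, we take the points $s$ with $|s-t_i|\le r/2$. They satisfy
$r_i-|s-t_i|\ge r_i/2\ge(r_i+r-u_i)/4$. In both cases
\[
 b_i^2\le4r_i(r_i+r-u_i)\le16\,r_i\bigl(r_i-|s-t_i|\bigr)\le16\,w_i(s)^2,
\]
which proves the claim. Consequently, by (\ref{slice}),
\[
 \sum_{i\in I'}b_i^{d-1}\le\frac{4^{d-1}}r\int_{t_n-3r}^{t_n+3r}\sum_{i\in I'}w_i(s)^{d-1}\,ds\le C\sigma(T),
\]
and (\ref{Z}) finishes the proof.
\end{proof}

\section{Main result for smooth domains}

We fix a configuration with $\sup r_n/\delta_n=\theta$. Since $r_n\to0$, we may number the bubbles so that
$r_1\ge r_2\ge\dots$. Let
\[
 p_n:=\delta_n^{d-1}\vp(r_n/\delta_n).
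\]
Then $\delta_n\to0$ and, by (\ref{elem}),
\begin{equation}\label{pn}
 r_n^{d-1}\le p_n\le\vp(\theta)\,\delta_n^{d-1}.
\end{equation}
For $y\in\Y$, let $A(y)$ be the union of the balls $\ov B(y_n,r_n)$. On $\ov B(y_n,r_n)$ we have
$(1-\theta)\delta_n\le\delta<2\delta_n$. This has the following consequence.
\begin{itemize}
\item[$(*)$] For every $m$ there is $m'>m$ such that a bubble with index greater than $m'$ cannot meet a bubble with
index at most $m$, wherever the two are placed on their levels.
\end{itemize}

\begin{proposition}\label{dense}
Suppose that $\sum p_n=\infty$. There is $\kappa>0$, depending only on $U$ and $\theta$, such that the following holds.
For all $x\in\Y$, $m\in\nat$ and $z\in U$ with $\delta(z)\le t_0$, there is $y\in\Y$ with
\[
 y_n=x_n\quad(n\le m)\qquad\mbox{and}\qquad R_1^{A(y)}(z)>\kappa .
\]
\end{proposition}

\begin{proof}
Let $z=[\zeta,\ell]$. By (\ref{area}), there are $\beta\in(0,1/4)$ and $\gamma>0$, depending only on $U$, such that the sets
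\[
 D:=\Delta(\zeta,\beta\ell)\qquad\mbox{and}\qquad P:=\Delta(\zeta,\ell/2)\setminus\Delta(\zeta,2\beta\ell)
\]
both have measure at least $\gamma\ell^{d-1}$. Increasing $m$, we may assume that $\delta_n\le\beta\ell/4$ for $n>m$. The
three sets $D$, $P$ and $Q:=\partial U\setminus\Delta(\zeta,\ell)$ have mutual distances at least $\beta\ell$. So, by
(\ref{disj}),
\begin{itemize}
\item[$(**)$] two bubbles with indices greater than $m$ are disjoint if they lie over points of two different sets among
$D$, $P$, $Q$.
\end{itemize}
For $n>m$ we write $x_n=[\xi_n,\delta_n]$, and we define
\[
 I:=\{n>m\colon\xi_n\in\Delta(\zeta,\ell)\},\qquad T:=\bigcup\nolimits_{n\in I}\Delta(\xi_n,r_n).
\]

\emph{Case 1: $C_1\sigma(T)\ge\gamma\ell^{d-1}$.} Here nothing has to be moved. We run through $I$ in increasing order
and select $n$ if $|\xi_n-\xi_j|\ge4(r_n+r_j)$ for all $j$ selected before. If $n$ is not selected, then
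$\Delta(\xi_n,r_n)\subset\Delta(\xi_j,9r_j)$ for some selected $j<n$. So the caps $\Delta(\xi_j,9r_j)$, $j$ selected,
cover $T$. By (\ref{area}), some finite set $J$ of selected indices satisfies $\sum_{j\in J}r_j^{d-1}\ge c\ell^{d-1}$.
By (\ref{pn}), Lemma \ref{caps} applies with $a_j:=r_j$ and gives $R_1^{A(x)}(z)\ge c$.

\emph{Case 2: $C_1\sigma(T)<\gamma\ell^{d-1}$.} We first clear the region over $D$. Choose $m'$ for $m$ according to
$(*)$. For $n\in I$ with $n\le m'$ let $\eta_n:=\xi_n$. For $n\in I$ with $n>m'$, Lemma \ref{room} and the inequality
$\sigma(P)>C_1\sigma(T)$ allow us to choose successively $\eta_n\in P$ such that $\ov B([\eta_n,\delta_n],r_n)$ is disjoint
from all $\ov B([\eta_i,\delta_i],r_i)$, $i\in I$, $i<n$. Let
\[
 x_n':=[\eta_n,\delta_n]\quad(n\in I),\qquad\qquad x_n':=x_n\quad(n\notin I).
\]
A moved bubble misses the other bubbles with index in $I$ by construction, and the first $m$ bubbles by $(*)$. The
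remaining bubbles lie over $Q$, and it misses them by $(**)$. Thus $x'\in\Y$. In the configuration $x'$, every bubble with
index greater than $m'$ lies over $P$ or over $Q$.

We now place finitely many bubbles over $D$. Choose $m''$ for $m'$ according to $(*)$. By (\ref{area}), there is
$\ve=\ve(U)\in(0,1)$ such that $\sigma(\Delta(\xi,8a))\le\gamma a^{d-1}/(2\ve)$ for all $\xi\in\partial U$ and $a>0$. Since
$p_n\to0$ and $\sum p_n=\infty$, there is a finite set $J$ of integers greater than $m''$ with
\[
 \tfrac12\ve\ell^{d-1}\le\sum\nolimits_{j\in J}p_j\le\ve\ell^{d-1}.
\]
Let $a_j:=p_j^{1/(d-1)}$. Then $r_j\le a_j\le\ell$, by (\ref{pn}). Caps with radii $8a_j$, $j\in J$, have total measure at
most $\gamma\ell^{d-1}/2<\sigma(D)$. Going through $J$ in the order of decreasing $a_j$, we can therefore choose
$\eta_j'\in D$ outside all caps $\Delta(\eta_i',8a_i)$ belonging to earlier indices $i$. Then
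\[
 |\eta_i'-\eta_j'|\ge4(a_i+a_j)\qquad(i,j\in J,\ i\ne j).
\]
Let $y_j:=[\eta_j',\delta_j]$ for $j\in J$, and $y_n:=x_n'$ otherwise. The bubbles with index in $J$ are pairwise disjoint by
(\ref{disj}). They miss the first $m'$ bubbles by $(*)$, and all others by $(**)$. So $y\in\Y$, $y_n=x_n$ for $n\le m$, and
Lemma \ref{caps} gives $R_1^{A(y)}(z)\ge c\ve/2$.

Any positive $\kappa$ smaller than the two lower bounds has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $z\in U$, $y\in\Y$ and $B_n:=\ov B(y_n,r_n)$. By (\ref{near}) and the minimum principle,
\[
 R_1^{B_n}\approx\delta_n^{d-2}\vp(r_n/\delta_n)\,G(\cdot,y_n)\quad\mbox{on }U\setminus B_n .
\]
By (\ref{far}), the quotient $G(z,y_n)/\delta_n$ stays between two positive constants, depending on $z$, for large $n$. Hence
the same is true of $R_1^{B_n}(z)/p_n$. The expected number of bubbles met from $z$ is $\sum_nR_1^{B_n}(z)$. So (iii) and (iv)
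are equivalent, and (i) implies (iii) by Lemma \ref{crit}(b). Clearly (ii) implies (i).

Suppose that (iii) holds. For $z\in U$ with $\delta(z)\le t_0$, the set
\[
 O_z:=\{y\in\Y\colon R_1^{A(y)}(z)>\kappa\}
\]
is dense in $\Y$, by Proposition \ref{dense}. It is also open. Indeed, Brownian motion which hits a closed ball almost surely
enters its interior at once. So $R_1^{A(y)}(z)$ is the probability of entering one of the open balls $B(y_n,r_n)$ before
leaving $U$. A path which does so for $y$ does so for all $y'$ near $y$. By Fatou's lemma, $y\mapsto R_1^{A(y)}(z)$ is lower
semicontinuous.

Let $S$ be a countable dense subset of $\{z\in U\colon\delta(z)\le t_0\}$. By Baire's theorem, $\bigcap_{z\in S}O_z$ is a dense
$G_\delta$-subset of $\Y$. If $y$ belongs to it, then $R_1^{A(y)}\ge\kappa$ on $\{z\in U\colon\delta(z)\le t_0\}$ by continuity,
and on the rest of $U$ by the minimum principle. By Lemma \ref{crit}(a), $A(y)$ is unavoidable. This proves (ii).
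\end{proof}

\begin{remarks}\label{rem}{\rm
1. Numbers $r_n$, $\delta_n$ with $\delta_n\to0$, $r_n\le\theta\delta_n$ and $\sum r_n^{d-1}<\infty$ always come from a
configuration, once finitely many are omitted. Arrange the radii in decreasing order, choose $\xi_n\in\partial U$ outside the
caps $\Delta(\xi_i,5r_i)$, $i<n$, and apply (\ref{disj}) to the centers $[\xi_n,\delta_n]$. For such data, (iii) alone decides
whether a tail can be realized by unavoidable bubbles.

2. For general $U$, (iv) does not imply (i). Let $U$ be the punctured unit disc, $x_n:=(2^{-n},0)$ and $r_n:=2^{-n}/10$,
$n\ge2$. The origin is polar, so the $n$-th bubble is hit with probability comparable to $1/n$, and (iv) holds. In a level
rearrangement, each bubble either lies in $\ov B(0,1/2)$ or has its center on the circle of radius $1-2^{-n}$. In the latter
case it is hit with probability $O(2^{-n})$. By Lemma \ref{crit}(b), applied in the unit disc to $\ov B(0,1/2)$ and the bubbles
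of the second kind, no level rearrangement is unavoidable.

3. For general $U$, (i) does not imply (iii). Let $U\subset\real^2$ be the complement of the middle-thirds Cantor set on the
first axis. For each midpoint $q$ of one of the $2^k$ intervals of generation $k\ge1$, take the bubble with center $(q,3^{-k})$
and radius $3^{-k}/10$. The series in (iii) is comparable to $\sum(2/3)^k$ and converges. The circle $\partial B((q,0),3^{-k})$
passes through the center of the bubble and has distance at least $3^{-k}/2$ from the Cantor set. By scaling invariance,
$R_1^A\ge c_0$ on this circle, with an absolute constant $c_0>0$. For each $k$, the minimum principle extends this inequality to
the exterior of the $2^k$ circles, the point at infinity being polar. Hence $R_1^A\ge c_0$ on $U$, and $A$ is unavoidable.

4. We have not decided whether (i) and (iii) remain equivalent for bounded Lipschitz domains.
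}\end{remarks}

\end{document}
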